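\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}_B}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf An Eulerian Recurrence for $s$-Inversion Sequences\\[3pt]
and Signed Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $I_n$ be the set of $s$-inversion sequences of length $n$ for
$s=(1,4,3,8,5,12,\ldots)$, and let $P_n$ consist of the signed permutations of the multiset $\{1^2,2^2,\ldots,n^2\}$. A conjecture of Savage and Visontai, proved by Chen, Guo, Guo, Huang and Liu and by Lin, asserts that ascents on $I_{2n}$ and descents on $P_n$ have the same distribution. These proofs depend on a formula of Savage and Schuster for the Ehrhart series of a lecture hall polytope. We give a short proof that needs no earlier result and no generating functions. When the length grows by one, both distributions obey the same two-term recurrence. For signed permutations this follows by inserting a letter, and for inversion sequences it follows by reflecting one entry at a time. The same argument yields the three further equidistributions of Chen et al., which concern odd lengths and the sequence $s=(2,2,6,4,10,6,\ldots)$.
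\end{abstract}

\section{Introduction}

Fix a sequence $s=(s_1,s_2,\ldots)$ of positive integers. Following Savage and Schuster \cite{SS}, we call an integer sequence $e=(e_1,\ldots,e_n)$ an $s$-inversion sequence if $0\leq e_i<s_i$ for all $i$. With $e_0=0$ and $s_0=1$, its ascent number is
\[
\asc(e)=\left|\left\{\,0\leq i\leq n-1\,\Big|\,
\frac{e_i}{s_i}<\frac{e_{i+1}}{s_{i+1}}\right\}\right|.
\]
For $s=(1,2,3,\ldots)$, the distribution of this statistic is given by the Eulerian numbers.

Savage and Visontai \cite{SV} proved that the ascent polynomial is real-rooted for every $s$, and they identified several descent polynomials as ascent polynomials. One such identification was left open. Write $I_n$ for the set of $s$-inversion sequences of length $n$ when $s_{2i-1}=2i-1$ and $s_{2i}=4i$. A signed permutation of a multiset is an arrangement of its elements in which any of the letters may be negated. Write $P_n$ for the set of signed permutations of $\{1^2,2^2,\ldots,n^2\}$.

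\begin{conj}[\mdseries{Savage and Visontai \cite{SV}}]\label{conj}
For all $n\geq 1$ and $d\geq 0$, there are as many signed permutations in $P_n$ with $d$ descents as there are sequences in $I_{2n}$ with $d$ ascents.
\end{conj}

Chen, Guo, Guo, Huang and Liu \cite{CGGHL} confirmed the conjecture by means of signed labeled forests and $P$-partitions of type $B$. Independently, Lin \cite{Lin} gave two proofs, one by a three-term recurrence and one by barred permutations. The latter method was extended to colored multisets by Deligeorgaki, Han and Solus \cite{DHS}. The three proofs in \cite{CGGHL,Lin} differ in their treatment of $P_n$. For inversion sequences, all of them quote the formula
\begin{equation}\label{ehrhart}
\frac{\sum_{e\in I_n}x^{\asc(e)}}{(1-x)^{n+1}}
=\sum_{t\geq 0}(t+1)^{\lceil n/2\rceil}(2t+1)^{\lfloor n/2\rfloor}x^t
\end{equation}
of Savage and Schuster \cite[Theorem 13]{SS}. This formula rests on a general theorem linking ascents to the Ehrhart series of lecture hall polytopes, together with a count of the lattice points for this particular $s$. Lin obtains his recurrence for $I_{2n}$ by differentiating \eqref{ehrhart}, and he remarks that he sees no way to derive it from the inversion sequences themselves \cite[Remark 1]{Lin}.

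In this paper we give such a derivation, and with it a self-contained proof of Conjecture \ref{conj}. The number of ways to lengthen an inversion sequence without creating an ascent depends on its last entry. We show that the \emph{average} of this number, over the sequences with $d$ ascents, is $d+1$ or $2d+1$ according to the parity of the length. These are also the numbers of ways to lengthen a signed permutation with $d$ descents without creating a descent, so the conjecture follows by induction. Formula \eqref{ehrhart} is not used, and comes out as a consequence.

Three ingredients have antecedents. Inserting an extreme letter is the classical way to obtain the Eulerian recurrence, and Lin \cite{Lin} applied it to $P_n$ with two letters at a time. The average is computed with involutions that adapt, modulo $s_i$, the floor and ceiling reflection in the proof of the $(k,\ell)$-lecture hall theorem by Bousquet-M\'elou and Eriksson \cite{BME}; see also \cite[Section 5]{Savage}. Finally, the corresponding average for $s=(1,2,3,\ldots)$ is due to Conger \cite{Conger}, who deduced from an explicit formula that the last letter of a permutation of $\{1,\ldots,n\}$ with $d$ descents has mean $n-d$.

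Section \ref{main} contains the proof of the conjecture. In Section \ref{further} we obtain the other three equidistributions of \cite{CGGHL} in the same way.

\section{Proof of Conjecture \ref{conj}}\label{main}

We first describe the recurrence, and then establish it for signed permutations and for inversion sequences. We write $\overline{n}$ for $-n$, and $\chi(A)$ is $1$ or $0$ according as the statement $A$ is true or false.

As in \cite{CGGHL}, the descent number of a signed permutation $\sigma=\sigma_1\cdots\sigma_m$ is
\[
\des(\sigma)=\left|\{\,1\leq i\leq m\,|\,\sigma_i>\sigma_{i+1}\}\right|,
\qquad\text{where }\sigma_{m+1}=0.
\]
Savage and Visontai put the extra $0$ in front of the word instead. Reversing a word and negating its letters turns one convention into the other, so the two give the same distribution on $P_n$.

For a set $X$ of signed permutations or of inversion sequences, let $N(X,d)$ be the number of its members with $d$ descents or $d$ ascents, respectively. Suppose that the members of $X$ have length $m$ and those of $Y$ have length $m+1$. We write $X\xrightarrow{\,c\,}Y$ if, for all $d$,
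\begin{equation}\label{rec}
N(Y,d)=(cd+1)\,N(X,d)+\bigl(c(m+2-d)-1\bigr)\,N(X,d-1).
\end{equation}
This relation arises as follows. Assume that every member of $X$ has $c(m+1)$ children, that these children list $Y$ without repetition, and that the statistic of a child exceeds that of its parent by $0$ or $1$. Call the child \emph{neutral} in the first case. If, for each $d$, the parents with statistic $d$ have on average $cd+1$ neutral children, then \eqref{rec} holds. Indeed, its two terms count the neutral and the non-neutral children with statistic $d$.

Following \cite{CGGHL}, let $V_n$ consist of the signed permutations of $\{1^2,\ldots,(n-1)^2,n\}$ that contain $\overline{n}$. The sets $P_0$ and $I_0$ contain only the empty word.

\begin{thm}\label{perm}
For $n\geq 1$, we have $P_{n-1}\xrightarrow{\,1\,}V_n\xrightarrow{\,2\,}P_n$.
\end{thm}

\pf Let $\sigma=\sigma_1\cdots\sigma_m$ be a signed permutation with $d$ descents and with all $|\sigma_i|\leq n$. Put $\sigma_0=\overline{n}$ and $\sigma_{m+1}=0$; these are not regarded as letters of $\sigma$. There are $m+1$ gaps $(p,q)=(\sigma_i,\sigma_{i+1})$, $0\leq i\leq m$, and exactly $d$ of them satisfy $p>q$. Inserting $n$ into a gap adds $\chi(q<n)-\chi(p>q)$ descents, and inserting $\overline{n}$ adds $\chi(p>\overline{n})-\chi(p>q)$ descents. Each of these numbers is $0$ or $1$, and
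\begin{equation}\label{rule}
\begin{aligned}
&\text{inserting $n$ is neutral if and only if $p>q$ or $q=n$;}\\
&\text{inserting $\overline{n}$ is neutral if and only if $p>q$ or $p=\overline{n}$.}
\end{aligned}
\end{equation}
In each line the two alternatives exclude each other.

The children of $\sigma\in P_{n-1}$ are formed by inserting $\overline{n}$ into any gap. The neutral ones come from the $d$ descents and from the first gap. Hence $P_{n-1}\xrightarrow{\,1\,}V_n$.

For $\sigma\in V_n$, we form two children from each gap.
\begin{itemize}
\item[(1)] Insert $n$.
\item[(2)] If the gap is to the right of the letter $\overline{n}$, insert $\overline{n}$. If it is to the left, insert $n$ and then erase the bar of the letter $\overline{n}$.
\end{itemize}
Every member of $P_n$ is obtained exactly once: by (1) if its two letters of absolute value $n$ have opposite signs, and by (2) otherwise. Erasing the bar does not affect the descent number. For at that moment the left and right neighbors $p'$ and $q'$ of the letter $\overline{n}$ satisfy $\overline{n}<p'\leq n$ and $|q'|<n$, so that $p'\,\overline{n}\,q'$ and $p'\,n\,q'$ have one descent each. By \eqref{rule}, the neutral children are the two from each descent, and the child of type (2) from the gap just after the letter $\overline{n}$. They number $2d+1$, so $V_n\xrightarrow{\,2\,}P_n$.
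\qed

\medskip

We turn to inversion sequences. Let $s_i=ic_i$ for $i\geq 1$, where the sequence $c_0,c_1,c_2,\ldots$ alternates between $1$ and $2$, and let $E_m$ be the set of $s$-inversion sequences of length $m$. The choice $c_1=1$ gives $E_m=I_m$, and the choice $c_1=2$ will be used in Section \ref{further}. For $e\in E_m$, put $y_i=e_i/s_i$ for $1\leq i\leq m$, and $y_0=y_{m+1}=0$.

\begin{thm}\label{inv}
For $m\geq 0$, we have $E_m\xrightarrow{\,c_{m+1}\,}E_{m+1}$.
\end{thm}

Theorem \ref{inv} is a consequence of the following evaluation of an average.

\begin{thm}\label{avg}
Over the sequences $e\in E_m$ with $d$ ascents, if there are any, the average of $\lfloor s_{m+1}y_m\rfloor$ is $c_{m+1}d$.
\end{thm}

\pf Rescale and round the two neighbors of position $i$ by setting
\[
l_i=\lfloor s_iy_{i-1}\rfloor\quad(1\leq i\leq m+1),\qquad
r_i=\lceil s_iy_{i+1}\rceil\quad(1\leq i\leq m),\qquad r_0=0.
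\]
Let $a_i=\chi(y_i<y_{i+1})$ for $0\leq i\leq m$. Then $l_1=r_m=a_m=0$ and $\asc(e)=a_0+\cdots+a_{m-1}$.

Fix $1\leq i\leq m$. As $e_i$ is an integer, we have $a_{i-1}=\chi(l_i<e_i)$ and $a_i=\chi(e_i<r_i)$. Both $l_i-e_i$ and $e_i-r_i$ lie in the interval $[-s_i,s_i)$, so their least nonnegative residues modulo $s_i$ are
\[
u_i=l_i-e_i+s_ia_{i-1}\qquad\text{and}\qquad v_i=e_i-r_i+s_ia_i.
\]
Let $\phi_i\colon E_m\to E_m$ change only the $i$-th entry, by the reflection
\[
e_i\longmapsto (l_i+r_i-e_i)\bmod s_i.
\]
Since $l_i$ and $r_i$ do not depend on $e_i$, the map $\phi_i$ is an involution, and it interchanges $u_i$ and $v_i$. In particular it preserves $u_i+v_i=l_i-r_i+s_i(a_{i-1}+a_i)$. Thus it preserves $a_{i-1}+a_i$, and hence the ascent number. It follows that $u_i-v_i$ has average $0$ over the sequences with $d$ ascents.

Next, because $c_{i-1}=c_{i+1}$, we have
\[
l_{i+1}=\lfloor (i+1)c_{i+1}y_i\rfloor\qquad\text{and}\qquad
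r_{i-1}=\lceil (i-1)c_{i+1}y_i\rceil .
\]
The two numbers being rounded add up to $2c_{i+1}e_i/c_i$, which is an integer. So the rounding errors cancel, and
\[
\frac{2e_i}{c_i}=\frac{l_{i+1}}{c_{i+1}}+\frac{r_{i-1}}{c_{i-1}}.
\]
Substituting this into $u_i-v_i=l_i+r_i-2e_i+ic_i(a_{i-1}-a_i)$ gives
\[
\frac{u_i-v_i}{c_i}
=\left(\frac{l_i}{c_i}-\frac{l_{i+1}}{c_{i+1}}\right)
+\left(\frac{r_i}{c_i}-\frac{r_{i-1}}{c_{i-1}}\right)
+i(a_{i-1}-a_i).
\]
Now sum over $1\leq i\leq m$. The first two terms telescope, and the third sums to $a_0+\cdots+a_{m-1}-ma_m=\asc(e)$. Therefore
\begin{equation}\label{tele}
\sum_{i=1}^m\frac{u_i-v_i}{c_i}=\asc(e)-\frac{l_{m+1}}{c_{m+1}}.
\end{equation}
Over the sequences with $d$ ascents the left-hand side has average $0$, so $l_{m+1}=\lfloor s_{m+1}y_m\rfloor$ has average $c_{m+1}d$.
\qed

\medskip

For example, the members of $I_3$ with one ascent are
\[
001,\quad 002,\quad 010,\quad 020,\quad 021,\quad 030,\quad 031,\quad 032.
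\]
The involution $\phi_2$ pairs $001$ with $021$, $002$ with $032$, and $010$ with $030$, and it fixes the other two. The values of $\lfloor 8e_3/3\rfloor$ are $2,5,0,0,2,0,2,5$, with average $2=c_4$.

\medskip

\noindent\textit{Proof of Theorem \ref{inv}.}
The children of $e\in E_m$ are formed by appending an integer $j$ with $0\leq j<s_{m+1}=c_{m+1}(m+1)$. Such a child is neutral if $j/s_{m+1}\leq y_m$, and it has one more ascent otherwise. Thus $e$ has $\lfloor s_{m+1}y_m\rfloor+1$ neutral children. By Theorem \ref{avg}, this number has average $c_{m+1}d+1$ over the parents with $d$ ascents.
\qed

\medskip

Theorem \ref{perm} and the case $c_1=1$ of Theorem \ref{inv} give the two chains
\begin{equation}\label{chains}
\begin{array}{ccccccccccc}
P_0&\xrightarrow{\,1\,}&V_1&\xrightarrow{\,2\,}&P_1&\xrightarrow{\,1\,}&V_2&\xrightarrow{\,2\,}&P_2&\xrightarrow{\,1\,}&\cdots,\\[4pt]
I_0&\xrightarrow{\,1\,}&I_1&\xrightarrow{\,2\,}&I_2&\xrightarrow{\,1\,}&I_3&\xrightarrow{\,2\,}&I_4&\xrightarrow{\,1\,}&\cdots.
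\end{array}
\end{equation}
Both start from the empty word, and \eqref{rec} determines each distribution from the preceding one. Hence $N(P_n,d)=N(I_{2n},d)$ for all $n$ and $d$, which is Conjecture \ref{conj}.
\qed

\section{Further equidistributions}\label{further}

The two theorems of this section are due to Chen et al.\ \cite[Theorems 3.1 and 3.2]{CGGHL}. The first treats odd lengths.

\begin{thm}\label{odd}
For $n\geq 1$ and $d\geq 0$, we have $N(V_n,d)=N(I_{2n-1},d)$.
\end{thm}

\pf The sets $V_n$ and $I_{2n-1}$ occupy the same position in the two chains \eqref{chains}.
\qed

\medskip

For the second, write $I'_n$ for the set of $s$-inversion sequences of length $n$ when $s_{2i-1}=4i-2$ and $s_{2i}=2i$. Write $U_n$ for the set of all signed permutations of $\{1^2,\ldots,(n-1)^2,n\}$.

\begin{thm}\label{prime}
For $n\geq 1$ and $d\geq 0$, we have
\[
N(P_n,d)=N(I'_{2n},d)\qquad\text{and}\qquad N(U_n,d)=N(I'_{2n-1},d).
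\]
\end{thm}

\pf The case $c_1=2$ of Theorem \ref{inv} gives
$I'_{2n-2}\xrightarrow{\,2\,}I'_{2n-1}\xrightarrow{\,1\,}I'_{2n}$.
By induction, it is enough to check that
$P_{n-1}\xrightarrow{\,2\,}U_n\xrightarrow{\,1\,}P_n$.

Let $\sigma\in P_{n-1}\cup U_n$ have length $m$ and $d$ descents, and let $k$ be the number of its letters of absolute value $n$. There are $2(m+1)$ ways to insert $n$ or $\overline{n}$ into a gap, and by \eqref{rule} exactly $2d+1+k$ of them are neutral. For $\sigma\in P_{n-1}$ we have $k=0$, and the insertions produce each member of $U_n$ once. This gives the first relation. For $\sigma\in U_n$ we have $k=1$, and the insertions produce each member of $P_n$ twice, since either letter of absolute value $n$ may be the inserted one. Thus
\[
2N(P_n,d)=(2d+2)\,N(U_n,d)+\bigl(2(m+1)-2d\bigr)\,N(U_n,d-1),
\]
and dividing by $2$ gives \eqref{rec} with $c=1$.
\qed

\medskip

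We close by recovering the two facts about $I_n$ on which the earlier proofs relied. Composing the two steps $I_{2n}\xrightarrow{\,1\,}I_{2n+1}\xrightarrow{\,2\,}I_{2n+2}$ yields the three-term recurrence of Lin \cite[Lemma 3]{Lin}. Moreover,
\[
\left(1+cx\frac{\partial}{\partial x}\right)\frac{x^d}{(1-x)^{m+1}}
=\frac{(cd+1)x^d+\bigl(c(m+1-d)-1\bigr)x^{d+1}}{(1-x)^{m+2}},
\]
and the operator on the left multiplies $x^t$ by $ct+1$. Starting from $1/(1-x)$ and applying Theorem \ref{inv} repeatedly, we find that
\[
\frac{\sum_{e\in E_m}x^{\asc(e)}}{(1-x)^{m+1}}
=\sum_{t\geq 0}(c_1t+1)(c_2t+1)\cdots(c_mt+1)\,x^t.
\]
For $c_1=1$, this is formula \eqref{ehrhart}.

\end{document}
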